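\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\del{\partial}
\newcommand\eps{\epsilon}
\newcommand\ls{\lesssim}
\newcommand\RR{\mathbb R}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\begin{document}

\title{\bf\Large Stability of a coupled wave-Klein-Gordon system\\ in unweighted Sobolev spaces}
\author{Claude}
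\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global existence for the quadratic wave-Klein-Gordon system of Dong and Wyatt in three space dimensions, for all data that are small in $H^{N+1}\times H^N$ with $N\ge8$. The norm and the range of $N$ are those of their theorem. The hypothesis of compact support is removed, and no weight, symmetry or low-frequency condition takes its place. The solution tends to zero uniformly in space, and its wave component scatters. The proof uses fluxes through light cones instead of pointwise decay.
\end{abstract}

\section{Introduction}

\paragraph{Model problem.}
Let $\Box=-\del_t^2+\Delta$ on $\RR^{1+3}$ and fix real constants $a,a^\alpha$. We study real solutions of
\begin{equation}\label{model}
\begin{aligned}
-\Box u&=uV,\qquad V:=av+a^\alpha\del_\alpha v,\\
-\Box v+v&=uv,
\end{aligned}
\end{equation}
with $(u,\del_tu,v,\del_tv)|_{t=0}=(u_0,u_1,v_0,v_1)$. The choice $V=v+\del_tv$ gives the system of Dong and Wyatt \cite{DW}. Both nonlinearities contain the undifferentiated wave component, whose $L^2$ norm is not controlled by the energy.

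\paragraph{Previous work and motivation.}
The small data theory of quadratic Klein-Gordon equations begins with Klainerman \cite{Kl} and Shatah \cite{Sh}. For coupled systems with localised data we refer to \cite{Ts,Ka,LM,IP} and to the recent work \cite{Bo}. Dong and Wyatt proved global existence for their system when the data are small in $H^{N+1}\times H^N$, $N\ge8$, and supported in a fixed ball; see also \cite{Do}. The closest later result that we know is due to Zhang \cite{Zh}, who treats further nonlinearities and proves sharp decay and linear scattering for non-compactly supported data. That theorem requires $N\ge9$, and $L^2$ weights of at least $\la x\ra^3$ on $(\nabla u_0,u_1)$ and $\la x\ra^{12}$ on $(v_0,v_1)$.

Results without spatial weights are known for some related systems. They use radial symmetry \cite{GNW}, positive non-resonant masses \cite{BH}, or angular regularity \cite{CH}. Ifrim and Tataru \cite{IT} have developed a theory of non-localised data for cubic equations, based on corrected energies and bilinear $L^2$ bounds. It is natural to ask whether \eqref{model} needs any localisation at all.

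\paragraph{Main result.}
It does not.

\begin{theorem}[Nonlinear stability without localisation]\label{main}
Let $N\ge8$ be an integer. There is $\eps_0>0$ such that, whenever
\[
\|u_0,v_0\|_{H^{N+1}(\RR^3)}+\|u_1,v_1\|_{H^N(\RR^3)}\le\eps\le\eps_0,
\]
the system \eqref{model} has a unique global solution in $C(\RR;H^{N+1})\cap C^1(\RR;H^N)$. It satisfies
\[
\|v,\del v\|_{L^\infty_tH^7}+\|\del u\|_{L^\infty_tH^1}+\|v\|_{L^2_t(L^6\cap L^\infty)}\ls\eps,
\qquad \|u\|_{L^q_tL^\infty}\ls_q\eps\quad(q>2).
\]
As $t\to\pm\infty$ we have $\|u(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}\to0$, and $\|\del(u-u_\pm)(t)\|_{L^2}\to0$ for some free waves $u_\pm$ of finite energy.
\end{theorem}

Under this hypothesis there is no pointwise rate of decay; see Section~\ref{s:end}. The proof has three main parts.

First, the product $uV$ is resonant, since a massive wave can split into two massless ones. Lemma~\ref{l:kato} controls this interaction using only the $L^2$ norms of $V$ on light cones. It belongs to the family of weighted estimates in \cite{RV,BG}, and is proved by analytic interpolation as in \cite{St}. At low frequencies we combine it with the transformation of \cite{Sh,Ts,DW}, adapted to the varying mass $\sqrt{1-u}$ of \cite{DW}, and with a divergence structure as in \cite{Ka}.

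Second, a wave of finite energy need not be integrable along timelike lines, so $uv$ is not a perturbation of the free Klein-Gordon equation. We put the free low-frequency part of $u$ into the phase of a parametrix. This follows the idea of Volkov's plane wave solutions and of Rodnianski and Tao \cite{RT}.

Third, these arguments lose derivatives, while the coupling through $u\del v$ has none to spare. We estimate the high frequencies of $u$ only where $v$ is present (Lemma~\ref{l:cone}). At frequency $\Lambda$, only a set of times of measure $\Lambda^{O(1)}$ then matters. The endpoint $L^2_tL^\infty$ estimate for waves is false \cite{MS}, but on such a set it fails only by a logarithm (compare \cite{JMR}). The resulting loss is $\Lambda^{O(\eps)}$.

\subsection*{Outline}
Sections~\ref{s:basic}--\ref{s:tools} contain the notation and the linear and bilinear estimates. Section~\ref{s:boot} sets up the bootstrap. We improve its assumptions in Sections~\ref{s:wave}--\ref{s:kg}, and conclude in Section~\ref{s:end}.

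\section{Basics of the flux method}\label{s:basic}

\subsection{Notation and norms}
We write $D=-i\nabla$, $\del=(\del_t,\nabla)$, $g^+=g$, $g^-=\bar g$ and $Q(g,h)=\del_tg\,\del_th-\nabla g\cdot\nabla h$. The norm of $L^r(\RR^3)$ is $\|\cdot\|_r$, and $[g]_k(x)$ is the $H^k$ norm of $g$ on the unit ball centred at $x$. Thus $|g|\ls[g]_2$ and $[gh]_2\ls[g]_2[h]_2$. The exponent $M$ may be taken arbitrarily large.

Let $\dot P_\lambda$, $\lambda\in2^{\mathbb Z}$, be radial Littlewood-Paley projections to $\lambda/2\le|\xi|\le2\lambda$. The dyadic numbers $\mu,\nu$ are always at least $1$. We set $P_1=\sum_{\lambda\le1}\dot P_\lambda$ and $P_\mu=\dot P_\mu$ for $\mu\ge2$, and denote the symbol of $P_\mu$ by $\varphi_\mu$. The operators $\Pi_k$, $k\in\mathbb Z^3$, come from a smooth partition of frequency space by translates of one bump. A function of $\omega\in S^2$ acts as a Fourier multiplier through $\omega=D/|D|$.

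Spacetime norms are taken over $[0,T]\times\RR^3$, with functions extended by zero. Define
\[
\|g\|_{\cF}^2=\sup_\tau\int|g(\tau(x),x)|^2dx,\qquad
\cS=\cF\cap L^2L^6,\qquad \cX=L^2L^2\cap L^\infty L^2,
\]
where $\tau$ ranges over the cones $t_0\pm|x-x_0|$ and the null planes $t_0+\omega\cdot x$. The trace and Sobolev inequalities give $\|g\|_{\cS}\ls\|g\|_{L^2H^1}$. We also set
\[
\|g\|_{\cH}^2=\sup_{\tau=t_0-|x-x_0|}\int_{0<\tau<T}\Big(\big|\nabla_x\big(g(\tau(x),x)\big)\big|^2+\frac{|g(\tau(x),x)|^2}{|x-x_0|^2}\Big)dx .
\]

A weight $\rho>0$ is \emph{slowly varying} if $\rho(t,x+y)\ls\la y\ra^4\rho(t,x)$. In that case $\|\rho\|_{\tilde r}\ls\|\rho\|_r$ for $\tilde r\ge r$, and the integral of $\rho^2$ over any sphere is $O(\|\rho\|_2^2)$. Convolution with a kernel in $\la y\ra^{-4}L^1$ is bounded for the norms $\|\rho g\|_2$ and $\|\rho^{1/2}g\|_2$.

\subsection{Strichartz estimates}
Let $K_\lambda F=\int_0^te^{i(t-s)|D|}\dot P_\lambda F(s)\,ds$. Call $(q,r)$ admissible if $q>2$ and $\frac1q+\frac1r\le\frac12$, and put $\mathsf s(q,r)=\frac32-\frac1q-\frac3r$. For admissible pairs \cite{KT},
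\begin{equation}\label{str}
\|e^{it|D|}\dot P_\lambda g+K_\lambda F\|_{L^qL^r}\ls\lambda^{\mathsf s(q,r)}\big(\|g\|_2+\lambda^{\mathsf s(\tilde q,\tilde r)}\|F\|_{L^{\tilde q'}L^{\tilde r'}}\big).
\end{equation}
We need the following case of \cite[Theorem 10.1]{KT}. Suppose that the operators $\cU(t)$ are uniformly bounded on $L^2$ and $\|\cU(t)\cU(s)^*\|_{L^1\to L^\infty}\le A|t-s|^{-3/2}$. Then, in Lorentz spaces,
\begin{equation}\label{kt}
\|\cU(t)g\|_{L^2L^{6,2}}\ls A^{1/3}\|g\|_2,\qquad
\Big\|\int_{s<t}\cU(t)\cU(s)^*G\,ds\Big\|_{L^2L^{6,2}}\ls A^{2/3}\|G\|_{L^2L^{6/5,2}}.
\end{equation}
We also use the Christ-Kiselev lemma \cite{CK}: an integral operator bounded from $L^2_t$ to $L^q_t$, $q>2$, between Banach-valued functions, stays bounded when its kernel is restricted to $s<t$.

\section{Estimates for Fourier multipliers}

Our normal forms have the denominator $d=d(\omega,\xi)=\la\xi\ra-\omega\cdot\xi$. If $\la\xi\ra\sim\mu$ and $\vartheta$ is the angle between $\omega$ and $\xi$, direct computation gives
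\begin{equation}\label{d}
d\sim\mu(\vartheta+\mu^{-1})^2,\qquad
|\nabla_\omega^j\del_\xi^\alpha d|\ls(\vartheta+\mu^{-1})^{-j}d,\qquad
\int_{S^2}d^{-2}d\omega=4\pi .
\end{equation}
In particular $1/(\la\xi\ra d(\eta/|\eta|,\xi))$ is bounded with all derivatives in the region $|\eta|\gtrsim\la\xi\ra$.

\begin{lemma}\label{l:ang}
Let $k\ge0$ and suppose that $|\nabla_\omega^jb|\ls_j(\vartheta+\mu^{-1})^{-j}(1+\mu\vartheta)^{-k}$ for all $j$. Then the kernel of $b(\omega)\dot P_\lambda$, multiplied by $\la\lambda y/\mu\ra^4$, has $L^1$ norm $O(1)$ if $k>0$, and $O(\log2\mu)$ if $k=0$.
\end{lemma}
\begin{proof}
The part of the symbol with $1+\mu\vartheta\sim2^l$ is $2^{-kl}$ times a bump adapted to a box with sides $\lambda,\ 2^l\lambda/\mu,\ 2^l\lambda/\mu$. Sum over $1\le2^l\ls\mu$.
\end{proof}

Let $B[b](g,h)$ be the bilinear multiplier with symbol $b(\eta,\xi)$, where $\eta,\xi$ are the frequencies of $g,h$ and $B[1](g,h)=gh$. The next lemma is of Calder\'on-Vaillancourt type.

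\begin{lemma}\label{l:bil}
(a) If $g$ has frequencies $|\eta|\ls\lambda$, and $(r,\tilde r)$ is $(\infty,2)$ or $(3,6)$, then
\[
\|B[b](g,h)\|_2\ls\la\lambda\ra^{3/2}\sup_{\xi,\,|\alpha|\le4}\|\del_\xi^\alpha b(D,\xi)g\|_r\Big(\sum_k\|\Pi_kh\|_{\tilde r}^2\Big)^{1/2}.
\]
(b) Let $b$ be bounded with all derivatives and let $\rho$ be slowly varying. If $h$ has frequencies $|\xi|\ls\nu$ and $[h]_0\le\rho$, then $\|B[b](g,h)\|_2\ls\nu^{3/2}\|\rho g\|_2$.
\end{lemma}
\begin{proof}
(a) The Fourier supports of the functions $B[b](g,\Pi_kh)$ overlap $O(\la\lambda\ra^3)$ times. For each $k$, expand $b$ in a Fourier series in $\xi$ on a cube around $k$ and use H\"older's inequality.

(b) Expand in both variables on unit cubes. This gives a rapidly convergent sum of expressions $\sum_{k,l}c_{kl}\Pi_kg\,\Pi_lh$, with $|c_{kl}|\le1$ and with $g,h$ translated. By orthogonality in $k+l$ and Cauchy-Schwarz in $l$, the squared norm of such an expression is at most
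$C\nu^3\int\sum_k|\Pi_kg|^2\sum_l|\Pi_lh|^2$.
Bessel's inequality gives $\sum_k|\Pi_kg|^2\ls\la\cdot\ra^{-M}*|g|^2$, and likewise $\sum_l|\Pi_lh|^2\ls\rho^2$. The translations cost only polynomial factors.
\end{proof}

\section{Tools for spacetime estimates}\label{s:tools}

\subsection{Weighted estimates for wave components}

\begin{lemma}\label{l:kato}
Let $\rho\ge0$, $\|\rho\|_{\cF}\le1$ and $\|g\|_2+\|h\|_{L^2L^2}\le1$. Put $Y=e^{it|D|}\dot P_\lambda g+\lambda^{-1/4}K_\lambda(\rho^{1/2}h)$. For admissible $(q,r)$ and any measurable set of times $B$,
\[
\|\rho^{1/2}Y\|_{L^2L^2}\ls\lambda^{1/4},\qquad
\|Y\|_{L^qL^r}\ls\lambda^{\mathsf s(q,r)},\qquad
\|Y\|_{L^2(B;L^\infty)}\ls\lambda\log^{1/2}(2+\lambda|B|).
\]
The same holds with any smooth multiplier adapted to $|\xi|\sim\lambda$ in place of $\dot P_\lambda$.
\end{lemma}
\begin{proof}
By scaling, take $\lambda=1$. The kernel $k$ of $e^{it|D|}\dot P_1$ satisfies $|k|\ls\la t\ra^{-1}\la|t|-|x|\ra^{-M}$. After truncating $\rho$, consider for $\delta>0$ the analytic family
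\[
\rho^{(1+z)/2}\,(\delta+\del_t-i|D|)^{-1-z}\dot P_1\,\rho^{(1+z)/2},\qquad|\Re z|\le1 .
\]
For $\Re z=-1$ it is bounded on $L^2L^2$ by Plancherel's theorem. For $\Re z=1$ the middle factor has kernel $e^{-\delta t}t_+^zk/\Gamma(1+z)$, which is dominated by $k_*=\la t-|x|\ra^{-M}$. Cauchy-Schwarz gives
\[
\Big(\iint k_*(X-X')|\rho h|(X)|\rho h'|(X')\Big)^2\le\iint k_*\,\rho^2(X')|h(X)|^2\iint k_*\,\rho^2(X)|h'(X')|^2,
\]
and this is $O(\|h\|_{L^2L^2}^2\|h'\|_{L^2L^2}^2)$ by the flux bound. The constants are $O(e^{C|z|})$, uniformly in $\delta$. By Stein's interpolation theorem, $\rho^{1/2}K_1\rho^{1/2}$ is bounded, and so is its advanced counterpart. A $TT^*$ argument completes the first estimate. The second follows by duality, \eqref{str} and the Christ-Kiselev lemma.

The third estimate for the free part follows from $TT^*$, since $\int_B\la t-s\ra^{-1}ds\ls\log(2+|B|)$. For the other part, let $E=\{\rho\sim1/A\}$ with $A\in2^{\mathbb Z}$, and let $k_R=|k|1_{t>0,\,\la t\ra\sim R}$ with $R\ge1$ dyadic. Two spherical shells of unit thickness and radii $r,r'$ meet in a set of volume $O(\la r\ra\la r'\ra/\la r-r'\ra)$, as one sees in bipolar coordinates. Together with the flux bound, this gives
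\[
\int_Ek_R(X-Z)k_R(X'-Z)\,dZ\ls\min\big(A^2R^{-2},\,R\la t-t'\ra^{-1}\big)1_{|t-t'|\ls R}.
\]
Apply $TT^*$ and Schur's test along an arbitrary measurable curve $x(t)$. The map $h\mapsto k_R*(1_Eh)$ from $L^2L^2$ to $L^2L^\infty$ then has squared norm $O(\min(A^2/R,(AR)^{1/2}))$. Its norm into $L^\infty L^\infty$ is $O(\min(A/R,R^{1/2}))$. Summing in $R$, we get
\[
\|K_1(\rho^{1/2}1_Eh)\|_{L^2(B;L^\infty)}\ls\min\big(A^{1/2},1,A^{-1/6}|B|^{1/2}\big)\|1_Eh\|_{L^2L^2}.
\]
Cauchy-Schwarz in $A$ finishes the proof.
\end{proof}

\begin{lemma}\label{l:cone}
Let $\rho$ be slowly varying, with $\|\rho\|_{\cS\cap L^\infty L^2}\le1$. Suppose that $F=g\,\Box Z+F'$, where $\|g\|_{\cH}\le1$ and $g$ vanishes near $t=0$. Then for $\mu\ge2$,
\[
\|\rho|D|^{-1}K_\mu F\|_{\cX}\ls\|F\|_{L^2L^2}+\mu^{-1}\|F'\|_{L^1L^2}+\mu^{-1}\|Z,\del Z\|_{L^\infty L^2}.
\]
\end{lemma}
\begin{proof}
Normalise the right-hand side to $1$. Insert in $|D|^{-1}K_\mu$ a smooth dyadic partition $\chi_R(t-s)$, $R\ge1$, where $\chi_1$ covers $0\le t-s\le1$. Let $Y_R,Y_R'$ be the pieces produced by $F,F'$. Since $\sum_R\|Y'_R(t)\|_2\ls1$, we may replace any $Y_R(t)$ by $Y_R(t)-Y'_R(t)$.

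For a dyadic interval $I$ of length $R$ put
\[
m_I=\int_{5I}\big(\|F\|_2^2+\|\rho\|_\infty^2\big)dt\ls1,\qquad x_I=\mu^{-1}(Rm_I)^{1/2}.
\]
The energy inequality gives
\begin{equation}\label{near}
\|Y_R\|_{L^\infty(I;L^2)}\ls x_I\ls\mu^{-1}R^{1/2},\qquad\|\rho Y_R\|_{L^2(I;L^2)}\ls m_I^{1/2}x_I .
\end{equation}
We claim that for $R\ge\mu^2$,
\begin{equation}\label{far}
\|1_I\,\rho(Y_R-Y_R')\|_{\cX}\ls\mu R^{-1/2}.
\end{equation}

Write $e^{it|D|}\dot P_\mu=\int\mu k(\mu h)\sin((t+h)|D|)\,dh$, where $k$ is a Schwartz function with one-sided spectrum. The range $|h|>R/8$ contributes $O(R^{-M})$ in $L^\infty L^2$. For $|h|\le R/8$, Kirchhoff's formula leads to
\[
\mathcal I(t,x)=\iint\chi_R(r-h)\,(g\,\Box Z)(t+h-r,x+r\omega)\,r\,dr\,d\omega .
\]
In polar coordinates about $x$ we have $r\Box Z=(\del_r-\del_t)(\del_r+\del_t)(rZ)+r^{-1}\Delta_\omega Z$. The derivatives $\del_r-\del_t$ and $\nabla_\omega$ are tangent to the cone. We integrate them by parts once and use $\|g\|_{\cH}\le1$, obtaining
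\[
|\mathcal I(t,x)|^2\ls R^{-2}\int_{|y-x|\sim R}\big(|Z|^2+|\del Z|^2\big)(t+h-|y-x|,y)\,dy .
\]
Multiply by $\rho^2$ and integrate, either over $I\times\RR^3$ or over $\RR^3$. After Fubini's theorem, $\rho^2$ is integrated over a cone in the first case and over a sphere in the second. In both cases the result is $O(R^{-2}\cdot R\mu^2)$. This proves \eqref{far}.

The $L^\infty L^2$ bound follows by summing $\min(\mu^{-1}R^{1/2},\mu R^{-1/2})$. For the $L^2L^2$ bound, discard the intervals with $m_I=0$ and let $\delta_I=\min(x_I,1/x_I)$. Set $Y_I=1_I(Y_R-Y_R')$ if $x_I$ exceeds a large constant, which forces $R\ge\mu^2$, and $Y_I=1_IY_R$ otherwise. Then $\|\rho Y_I\|_{L^2L^2}\ls m_I^{1/2}\delta_I$. Passing to the parent interval multiplies $x_I$ by at least $\sqrt2$, so $\sum_{I\ni t}\delta_I\ls1$. Hence
\[
\Big\|\rho\sum_IY_I\Big\|_{L^2L^2}^2\ls\sum_I\delta_I^{-1}\|\rho Y_I\|_{L^2L^2}^2\ls\sum_Im_I\delta_I .
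\]
Now $m_I$ is comparable to the largest of the integrals over the five dyadic intervals that form $5I$. To bound the last sum we may therefore redefine $m_I$ and $\delta_I$ using $I$ instead of $5I$. The sum becomes $\int(\|F\|_2^2+\|\rho\|_\infty^2)\sum_{I\ni t}\delta_I\,dt\ls1$.
\end{proof}

\subsection{A parametrix for Klein-Gordon components with varying mass}\label{s:par}

Let $U^\flat=e^{it|D|}U^\flat(0)$ have frequencies $|\eta|\le2$, with $\|\nabla U^\flat\|_2\ls\eps\ll1$, and let $u^\flat=\Re U^\flat$. Polar coordinates in $\eta$ give
\[
U^\flat=\int_{S^2}\mathfrak g(t+x\cdot\omega,\omega)\,d\omega,\qquad\|\mathfrak g\|_{L^2(\RR\times S^2)}\ls\eps .
\]
Let $\mathfrak g^*=\la\cdot\ra^{-2}*|\mathfrak g|$, with convolution in the first variable, and put $\Gamma_j(t,x)=\|\mathfrak g^*(t+x\cdot\omega,\omega)\|_{L^j_\omega}$ for $j=1,2$. If a symbol $c(|\eta|,\omega)$ and its first two derivatives in $|\eta|$ are bounded by $c_0(\omega)$, then
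\begin{equation}\label{maj}
|c(D)U^\flat|\ls\int c_0(\omega)\,\mathfrak g^*(t+x\cdot\omega,\omega)\,d\omega .
\end{equation}
Moreover,
\begin{equation}\label{Gam}
\Gamma_1\ls\Gamma_2\ls\eps,\qquad\|\Gamma_2h\|_{L^2L^2}\ls\eps\|h\|_{\cF},\qquad\|\Gamma_1\|_{L^2(B;L^\infty)}\ls\eps\log^{1/2}(2+|B|).
\end{equation}
The first bound is Cauchy-Schwarz, and the second is Fubini's theorem over null planes. The third follows from $TT^*$ and $\int\la t+x\cdot\omega\ra^{-2}d\omega\ls\la t\ra^{-1}$.

Write $X=(t,x)$, $n=(1,\omega)$ and $d=d(\omega,p)$. Define real phases by
\[
\del_X\phi(X,p)=-\Re\frac n{2d}U^\flat,\qquad\phi(0,p)=0,\qquad\Theta=t\la p\ra+x\cdot p+\phi .
\]
Then $\Box\phi=0$ and $2(\la p\ra\del_t-p\cdot\nabla)\phi=-u^\flat$, so that
\begin{equation}\label{eik}
(-\Box+1-u^\flat)e^{i\Theta}=-Q(\phi,\phi)e^{i\Theta}.
\end{equation}

Cover the mass shell $\{(\la p\ra,p)\}$ by hyperbolic balls $\kappa$ of a small fixed radius, with a uniformly smooth partition of unity $\chi_\kappa(p)$. Let $\tilde\chi_\kappa$ be a similar bump that equals $1$ on $\kappa$, and let $\mu$ be the dyadic size of $\la p\ra$ on $\kappa$. There are $O(\mu^2)$ balls for each $\mu$, and each is comparable to a box with sides $\mu,1,1$.

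Fix $\kappa$, and let $L$ be the boost taking $(1,0)$ to its centre. Define $(\la p\ra,p)=L(\la p'\ra,p')$, $X'=L^{\mathsf T}X$ and $n'=L^{-1}n$. On $2\kappa$ we have
\[
d\sim|n'|,\qquad|\del_{p'}^\alpha d|\ls d,\qquad1-\omega\cdot\tilde\omega\ls\mu^{-1}\big(d(\omega,p)+d(\tilde\omega,p)\big).
\]
With \eqref{d} and \eqref{maj} this gives the following bounds, which persist under differentiation in $(x,p')$:
\begin{equation}\label{phi}
|\del_{X'}\phi|\ls\Gamma_1,\qquad|\del_X\phi|\ls\Gamma_2,\qquad|Q(\phi,\phi)|\ls\min(\Gamma_1^2,\mu^{-1}\Gamma_2^2).
\end{equation}

For $G=G(s,y,p)$ define
\[
\cT(t,s)G=\frac{\tilde\chi_\kappa(D)}{(2\pi)^3}\iint e^{i\Theta(t,x,p)-i\Theta(s,y,p)}\chi_\kappa(p)G(s,y,p)\,dp\,dy,\qquad\cK G=\int_0^t\cT(t,s)G\,ds .
\]
We use the norms
\[
\|G\|_{\cY}=\inf_{G=G^1+G^2}\|G^1\|_{L^1L^2}+\mu^{5/6}\|G^2\|_{L^2L^{6/5,2}},\qquad
\|h\|_{\cS^k}=\sup_\kappa\mu^k\|\chi_\kappa(D)h\|_{\cS}.
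\]
For any norm $\mathcal Z$, with $c$ a small and $C$ a large absolute constant, put
\[
\|G\|_{\mathcal Z,\kappa}=\sup_{p\in2\kappa,\,|\alpha|\le C}\big(\|P_{\ge c\mu}\del_{p'}^\alpha G\|_{\mathcal Z}+\mu^{-20}\|\del_{p'}^\alpha G\|_{\mathcal Z}\big).
\]

\begin{proposition}\label{p:par}
Let $0\le k\le10$, and let $h$ be independent of $p$.
\begin{itemize}
\item[(a)] $\|\cT(t,0)G\|_{\cS}\ls\mu\|G(0)\|_{L^2,\kappa}$, $\ \|\cT(t,t)G\|_{\cS}\ls\mu\|G\|_{L^2L^2,\kappa}$, and $\|\cK G\|_{\cS}\ls\mu\|G\|_{\cY,\kappa}$.
\item[(b)] $\|\cK(Q(\phi,\phi)h)\|_{\cS}\ls\eps\mu^{1-k}\|h\|_{\cS^k}$.
\item[(c)] If $A(X,p)$ is bounded with all derivatives in $(x,p')$, then $\|\cT(t,t)(Ah)\|_{\cS}\ls\mu^{-k}\|h\|_{\cS^k}$. If in addition $A=A(p)$, then $\|\cT(t,t)(Ah)-(A\chi_\kappa)(D)h\|_{\cS}\ls\eps\mu^{-k}\|h\|_{\cS^k}$.
\end{itemize}
\end{proposition}
\begin{proof}
We omit the factor $\tilde\chi_\kappa(D)$ until Step 3. Fourier series in $p'$ separate $p$ from the spacetime variables in all amplitudes and inputs. By polarisation it then suffices to study $\cU(t)\cU(s)^*$, where $\cU(t)g=\int e^{i\Theta}\chi(p)g(p)\,dp$ and $\chi$ is a bump in $p'$ on $2\kappa$.

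\emph{Step 1: the kernel.} Let $Z=X-Y$. By \eqref{phi},
\[
\Theta(X,p)-\Theta(Y,p)=Z'\cdot\big((\la p'\ra,p')+O_{C^M}(\eps)\big).
\]
Also $dp\sim\mu\,dp'$. Stationary phase bounds the kernel by $C\mu\la Z'\ra^{-3/2}\ls\mu^{5/2}|t-s|^{-3/2}$. If $Z$ is not timelike, the phase is non-stationary and the kernel is $O(\ell(Z))$, where $\ell(Z)=\mu\la Z'\ra^{-M}$.

The set $\{|Z'|\le1\}$ has duration $O(\mu)$, time slices of volume $O(\mu^{-1})$, and spatial projection of volume $O(\mu)$. Thus $\int\ell(0,z)\,dz\ls1$, so $\cU(t)\cU(t)^*$ is bounded on $L^2$ and on $\cS$. Its difference from the operator with $\phi=0$ has kernel $O(\eps\ell)$, as one sees by differentiating along the phases $\varsigma\phi$, $0\le\varsigma\le1$. Schur's test on a graph and \eqref{kt} give
\begin{equation}\label{hom}
\|\cU g\|_{L^\infty L^2}+\mu^{-5/6}\|\cU g\|_{L^2L^{6,2}}+\mu^{-1}\|\cU g\|_{\cF}\ls\|g\|_2 .
\end{equation}
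Schur's test also gives the first of the bounds
\begin{equation}\label{loc}
\|\ell*G\|_{\cF}\ls\mu^{3/2}\|G\|_{L^2L^2},\qquad\|\ell*G\|_{\cF}\ls\mu^{11/6}\|G\|_{L^2L^{6/5,2}}.
\end{equation}
The second follows from it, because $\ell\ls\mu^{-1}\ell*\ell$ and $\|\mu^{-1}\ell\|_{L^1L^{3/2}}\ls\mu^{1/3}$.

\emph{Step 2: retarded estimates.} Let $X$ lie on one of the graphs $t=\tau(x)$ defining $\cF$, and let $Y=(s,y)$. The cutoffs $1_{s<\tau(x)}$ and $1_{s<\tau(y)}$ agree whenever $X-Y$ is timelike. On this graph, therefore,
\[
\cK G=\cU(t)\int\cU(s)^*\big(1_{s<\tau(y)}G\big)ds+O(\ell*|G|).
\]
From \eqref{Gam}, \eqref{hom}, their duals and \eqref{loc}, we obtain
\[
\|\cK G\|_{\cF}\ls\mu^{11/6}\|G\|_{L^2L^{6/5,2}},\qquad\|\cK(\Gamma_2G)\|_{\cF}\ls\eps\mu^2\|G\|_{L^2L^2}.
\]
The first bound also holds for the advanced operator. By \eqref{Gam} and duality it implies $\|\cK(\Gamma_2G)\|_{L^2L^6}\ls\eps\mu^{11/6}\|G\|_{L^2L^2}$. We now add \eqref{kt}, Minkowski's inequality for $L^1L^2$ sources, and \eqref{phi}. The result is
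\[
\|\cK G\|_{\cS}\ls\mu\|G\|_{\cY},\qquad\|\cK(Q(\phi,\phi)h)\|_{\cS}\ls\eps^2\mu\|h\|_{\cF}.
\]

\emph{Step 3: frequency localisation.} Let $\mathcal A$ be any of these operators, and let $\mathcal A^y$ be its conjugate by the spatial translation $y$. A derivative in $y$ either falls on an amplitude or brings down $i\nabla\phi(X)-i\nabla\phi(Y)$. By \eqref{phi}, every $\del_y^\alpha\mathcal A^y$ obeys the bound proved for $\mathcal A$. Integrating $\mathcal A^y$ against the kernel of $\Pi_l$, we write $\mathcal A=\sum_l\mathcal A_l$. Here $\mathcal A_l$ shifts frequencies by $O(\la l\ra)$, and its bound gains $\la l\ra^{-M}$ after integration by parts in $y$.

The operator $\tilde\chi_\kappa(D)\mathcal A_l$ sees input frequencies $O(c\mu)$ only if $\la l\ra\gtrsim\mu$. This proves (a), where for the middle estimate we use $L^2H^1\subset\cS$. The same operator sees only $\la l\ra^{O(1)}$ of the pieces $\chi_{\tilde\kappa}(D)h$, whose frequencies are within a factor $O(\la l\ra)$ of $\mu$. This proves (b) and (c).
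\end{proof}

\section{Bootstrap method}\label{s:boot}

\subsection{Bootstrap assumption}
Take $N=8$ and a solution on $[0,T]$. Put $\Psi=\la D\ra v-i\del_tv$, so that $\del_t\Psi=i\la D\ra\Psi-iuv$. We write $\Psi_\mu=P_\mu\Psi$ and $V_\mu=P_\mu V$, and define
\[
\rho=\big(\la\cdot\ra^{-8}*|\nabla^{\le3}\Psi|^2\big)^{1/2},\qquad U_\lambda=\dot P_\lambda(u-i|D|^{-1}\del_tu)\quad(\lambda\ge2).
\]
If $v\equiv0$ the problem is linear. Otherwise $\rho$ is positive and slowly varying. With $\eps_1=C_1\eps$, we assume
\begin{subequations}\label{boot}
\begin{align}
\|\nabla^{\le3}\Psi\|_{\cS\cap L^\infty L^2}&\le\eps_1,\label{b1}\\
\|\del u\|_{L^\infty H^{5/3}}+\|u\|_{L^4L^\infty}+\|\rho^{1/2}\nabla^{\le1}\del u\|_{L^2L^2}&\le\eps_1,\label{b2}\\
\sup_{\lambda\ge2}\lambda^4\|\rho U_\lambda\|_{L^2L^2}&\le\eps_1.\label{b3}
\end{align}
\end{subequations}
We take $\eps$ so small that $\eps_1^{9/8}\le\eps$. We shall show that the left-hand sides are $O(\eps)$. All implicit constants are independent of $C_1$ and $T$.

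\subsection{Direct estimates and transformations}
The Minkowski and Sobolev inequalities, and the equation for $\del_t^2v$, give
\begin{equation}\label{direct}
\begin{gathered}
\|\rho\|_{\cF}+\|\rho\|_{L^qL^r}\ls\eps_1\quad\big(q\ge2,\ \tfrac2q+\tfrac3r\le\tfrac32\big),\\
[u]_2+|\del u|+\|u\|_6\ls\eps_1,\qquad[v]_4+[\del v]_3+[\del V]_2\ls\rho .
\end{gathered}
\end{equation}
Let $f=u/(1-u)$. Since $(-\Box+1-u)V=v\,a^\alpha\del_\alpha u$, every function $h$ satisfies
\begin{equation}\label{nf}
-\Box(u+hV)=(1-u)(f-h)V+2Q(h,V)-V\Box h+hv\,a^\alpha\del_\alpha u .
\end{equation}
For $h=f$ the right-hand side equals $2\del_t(V\del_tf)-2\nabla\cdot(V\nabla f)+\cC$, where
\begin{equation}\label{cubic}
\cC=V\Box f+fv\,a^\alpha\del_\alpha u,\qquad|\cC|\ls\rho\,(|u|+|\del u|)(\rho+|\del u|).
\end{equation}
Let $U^\flat$ be the free half-wave with the same initial value as
\[
U^{\rm lo}=P_1\big(u+fV-i|D|^{-1}(\del_t(u+fV)-2V\del_tf)\big).
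\]
It satisfies the hypotheses of Section~\ref{s:par}. Define
\[
\cN_\lambda=\begin{cases}\dot P_\lambda\big(2V\del_tf+2i|D|^{-1}\nabla\cdot(V\nabla f)-i|D|^{-1}\cC\big),&\lambda\le1,\\
-i|D|^{-1}\dot P_\lambda(uV),&\lambda\ge2,\end{cases}
\]
and set $U_\lambda=\int_0^te^{i(t-s)|D|}\cN_\lambda\,ds$ for $\lambda\le1$. Then $U^{\rm lo}=U^\flat+\sum_{\lambda\le1}U_\lambda$, and $(\del_t-i|D|)U_\lambda=\cN_\lambda$ for every $\lambda$. With $U=\sum_\lambda U_\lambda$ and $\cN=\sum_\lambda\cN_\lambda$, we have
\begin{equation}\label{split}
u=u^\flat+u',\qquad u'=\Re U+\sigma,\qquad\sigma=-P_1(fV).
\end{equation}

\section{Refined estimates for the wave component}\label{s:wave}

We measure the size of the solution at time $t$ by
\[
\beta(t)=\|u,\del u\|_\infty+\|\Gamma_1\|_\infty+\sum_\lambda\la\lambda\ra^{3/2}\|U_\lambda\|_\infty+\|\Psi\|_{W^{3,6}}.
\]
Note that $\|\rho\|_\infty\ls\|\rho\|_6\ls\beta$.

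\begin{proposition}[Refined estimates for $u$]\label{p:wave}
The left-hand side of \eqref{b2} is $O(\eps)$. For $2<q\le\infty$, $\delta>0$ and measurable $B\subset[0,T]$,
\begin{gather}
\|u\|_{\cH}+\|u,\del u\|_{L^qL^\infty}+\|\rho u\|_{L^2L^2}\ls_q\eps,\label{w1}\\
\sum_\lambda\big(\la\lambda^{-1}\ra\|U_\lambda\|_{L^qL^\infty}+\|U_\lambda\|_{L^6L^3}\big)\ls_q\eps,\qquad
\|U_\lambda\|_{L^\infty L^2}\ls_\delta\eps\min(\lambda^{-\delta},\lambda^{-11/4}),\label{w2}\\
\int_B\beta^2dt\ls\eps_1^2\log(2+|B|),\label{log}
\end{gather}
provided $\delta\le1$.
\end{proposition}
\begin{proof}
\emph{Step 1: the transformed unknown.} Let $h=P_1f$ and $\tilde u=u+hV$. We claim that
\begin{equation}\label{source}
\|\rho^{-1/2}\nabla^{\le2}\Box\tilde u\|_{L^2L^2}\ls\eps_1 .
\end{equation}
By \eqref{direct} and \eqref{nf}, up to convolution with rapidly decreasing kernels,
\[
[\Box\tilde u]_2\ls\rho[\del u]_1+\rho^2\|u\|_\infty+\rho\|u\|_\infty\sum_{\lambda\ge2}\lambda^3[U_\lambda]_0 .
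\]
For the first term use \eqref{b2}. For the second use $\|u\|_{L^4L^\infty}\|\rho\|_{L^6L^3}^{3/2}\ls\eps_1^{5/2}$. For the third use $u\in L^4L^\infty$ and
\[
\|\rho^{1/2}U_\lambda\|_{L^4L^2}\le\|\rho U_\lambda\|_{L^2L^2}^{1/2}\|U_\lambda\|_{L^\infty L^2}^{1/2}\ls\eps_1\lambda^{-10/3}.
\]
This proves \eqref{source}.

Apply Lemma~\ref{l:kato} with a multiple of $\rho/\eps_1$ as the weight. It shows that $\dot P_\lambda\del\tilde u$ obeys the three bounds of that lemma, multiplied by $\eps\la\lambda\ra^{-7/4}$. In particular $\iint|\Box\tilde u\,\del_t\tilde u|\ls\eps^2$. The energy identity now bounds the energy of $\tilde u$, as well as its flux through each graph $t=\min(T,\max(0,t_0-|x-x_0|))$. Hardy's inequality on these graphs gives $\|\tilde u\|_{\cH}\ls\eps$. Summing the dyadic bounds, we find that the norms in \eqref{b2} and the first two norms in \eqref{w1} are $O(\eps)$ for $\tilde u$. For $hV$ they are $O(\eps_1^2)$, by \eqref{b2} and \eqref{direct}.

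We also have $\|\del(hV)\|_{H^2}\ls\eps_1^2$ and $\|\del(hV)\|_{W^{1,\infty}}\ls\eps_1\|\Psi\|_{W^{3,6}}$. Together with the dyadic bounds for $\tilde u$ and interpolation, these prove \eqref{w2} for $\lambda\ge2$. They also bound the contributions of $\del u$ and of $U_\lambda$, $\lambda\ge2$, to \eqref{log}. For the latter, $\tilde u$ produces the convergent sum $\sum\lambda^{-1/4}\log^{1/2}(2+\lambda|B|)$.

\emph{Step 2: low frequencies.} Let $\lambda\le1$. Both $\rho^{-1/2}V\del f$ and $\rho^{-1/2}\cC$ are $O(\eps_1)$ in $L^2L^2$. Hence Lemma~\ref{l:kato} gives $\|U_\lambda\|_{L^2(B;L^\infty)}\ls\eps\lambda^{1/4}\log^{1/2}(2+|B|)$. With \eqref{Gam} and \eqref{split}, this completes \eqref{log}.

For small $\varsigma>0$, put the three factors in \eqref{cubic} in the spaces $L^qL^r$ with
\[
(\tfrac1q,\tfrac1r)=(\tfrac{3\varsigma}2,\tfrac12-\varsigma),\qquad(\tfrac{1-\varsigma}2,0),\qquad(0,\tfrac12).
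\]
Then $\cC$ is $O_\varsigma(\eps)$ in $L^{\tilde q'}L^{\tilde r'}$, where $(1/\tilde q,1/\tilde r)=(\frac12-\varsigma,\varsigma)$ and $\mathsf s(\tilde q,\tilde r)=1-2\varsigma$. Use \eqref{str} for $\cC$ and Lemma~\ref{l:kato} for $V\del f$. We get $\|U_\lambda\|_{L^qL^r}\ls\eps\lambda^{\mathsf s(q,r)-2\varsigma}$ for admissible pairs, which proves \eqref{w2}.

Finally, $\rho u^\flat$ is bounded in $L^2L^2$ by \eqref{Gam}, and $\|\rho u'\|_{L^2L^2}\le\|\rho\|_{L^3L^6}\|u'\|_{L^6L^3}$.
\end{proof}

\section{Refined estimates at high frequencies}\label{s:top}

\begin{proposition}[Top order estimates]\label{p:top}
For an absolute constant $C$,
\[
\|\Psi_\mu\|_{L^\infty L^2}\ls\eps\mu^{-8+C\eps_1}\quad(\mu\ge1),\qquad\|\rho U_\mu\|_{\cX}\ls\eps\mu^{-8+C\eps_1}\quad(\mu\ge2).
\]
\end{proposition}

The proof occupies this section.

\subsection{Estimates at a fixed time}
Fix a dyadic $\Lambda\ge2$ and let $\cB=\{t:\beta(t)>\eps_1\Lambda^{-320}\}$. Applying \eqref{log} to level sets gives $|\{\beta>\varsigma\eps_1\}|\ls\varsigma^{-2}\log(2/\varsigma)$ for $\varsigma\le1$. Hence $\int_{\cB^c}\beta^q\ls_q\eps_1^q$ for $q>2$, and
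\begin{equation}\label{times}
\int_{\cB}\beta^2\ls\eps_1^2\log\Lambda,\qquad\|\beta^{5/4}\|_{L^2(\cB^c)}+\|\beta^{9/4}\|_{L^1(\cB^c)}\ls\eps\Lambda^{-40}.
\end{equation}
With $c_{\mu\nu}=\min((\nu/\mu)^{5/4},(\nu/\mu)^9)$, define the functions of time
\[
e_\mu=\sum_{\nu\ge1}c_{\mu\nu}\|\Psi_\nu\|_2,\qquad w_\mu=\sum_{\nu\ge2}c_{\mu\nu}\|\rho U_\nu\|_2,\qquad
\gamma_\mu=\begin{cases}w_\mu+\beta e_\mu&\text{on }\cB,\\ \mu^{-3/2}\beta^{5/4}&\text{on }\cB^c.\end{cases}
\]
For $\nu\gtrsim\mu$, each of them at $\nu$ is at most $C(\mu/\nu)^{5/4}$ times its value at $\mu$. Put also
\[
G_\mu=(-\Box+1-u)V_\mu=[P_\mu,u]V+P_\mu(v\,a^\alpha\del_\alpha u).
\]

\begin{lemma}\label{l:fixed}
At all times,
\begin{gather}
w_\mu+\|P_\mu(u'v)\|_2+\mu^{-1}\|G_\mu\|_2\ls\gamma_\mu,\qquad\|P_\mu(uv)\|_2\ls\|u\|_\infty e_\mu+w_\mu,\label{f1}\\
\|P_\mu(\sigma v)\|_2+1_{\mu\ge2}\|\rho\cN_\mu\|_2\ls\beta\gamma_\mu,\qquad\sum_\lambda\la\lambda\ra^{3/2}\|\cN_\lambda\|_\infty\ls\beta^2,\label{f2}\\
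\sum_\nu\nu^{3/2}\big\|[\Psi_\nu]_0/\rho\big\|_\infty\ls1,\qquad\sum_\nu\nu^{3/2}\big\|[P_\nu(uv)]_0/\rho\big\|_\infty\ls\beta .\label{f3}
\end{gather}
On $\cB^c$,
\begin{equation}\label{f4}
\|\del u,u',\nabla u^\flat\|_3+\sum_\lambda\la\lambda\ra^{3/2}\big(\|U_\lambda\|_3+\beta^{-1}\|\cN_\lambda\|_3\big)\ls\beta^{1/4}.
\end{equation}
\end{lemma}
\begin{proof}
On $\cB^c$ we have $\beta\le1$ and $\|\rho\|_3\ls\beta^{1/2}$. The terms in \eqref{f4} that do not involve $\cN$ are bounded by interpolating between $L^2$ and $L^\infty$. Here we use \eqref{w2} and, for $\lambda\le1$, the bound $\|U_\lambda\|_\infty\ls\min(\beta,\lambda^{3/2-\delta})$.

For $\lambda\le1$, the sums involving $\cN_\lambda$ are controlled by Bernstein's inequality and
\[
\|V\del f\|_6+\|\cC\|_2\ls\beta^2,\qquad\|V\del f\|_2+\|\cC\|_{6/5}\ls\beta^{4/3}\ \text{ on }\cB^c.
\]
For $\lambda\ge2$ we use $\|\cN_\lambda\|_r\ls\lambda^{-2}\beta\|\rho\|_r$, with $r=\infty$ or $3$.

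For \eqref{f1}, split the Klein-Gordon factor in each product at frequency $\mu/64$. The low part is $O(\rho)$ and meets only wave frequencies $\sim\mu$. It contributes $O(w_\mu)$, or $O(\mu w_\mu)$ if $u$ is differentiated. The high part is $O(e_\mu)$ in $L^2$ and $O(\mu^{-3}\beta)$ in $L^6$, and we pair it with the $L^\infty$ or the $L^3$ norm of the wave factor. In $[P_\mu,u^\flat]V$ that factor is $\nabla u^\flat$. On $\cB^c$ we also have $\|\rho U_\nu\|_2\le\|\rho\|_6\|U_\nu\|_3$, which gives $w_\mu\ls\gamma_\mu$.

The first bound in \eqref{f2} follows in the same way on $\cB$. On $\cB^c$ it follows from $\|\sigma\|_3\ls\beta^{3/2}$ and $\|\rho\cN_\mu\|_2\ls\beta\|\cN_\mu\|_3$. Finally, \eqref{f3} follows from
\[
[\Psi_\nu]_0\ls\nu^{-3}\rho,\qquad[P_\nu(uv)]_0\ls\rho\Big(\nu^{-3}\|u\|_\infty+\sum_{\lambda\sim\nu}\|U_\lambda\|_\infty\Big).\qedhere
\]
\end{proof}

Let $m(\mu)=\mu^{3/2}\min(\mu,\Lambda)^{13/2}$. By \eqref{times} we can divide $[0,T]$ into $O(\log\Lambda)$ intervals $[t_{j-1},t_j]$, on each of which $\int1_{\cB}\beta^2\le\eps_1^2$. Taking norms over $[0,t_j]$, set
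\[
E_j=\sup_\mu m(\mu)\|\Psi_\mu\|_{L^\infty L^2},\qquad W_j=\sup_{\mu\ge2}m(\mu)\|\rho U_\mu\|_{\cX},\qquad\Sigma_j=\eps+\eps_1\sum_{1\le i\le j}(E_i+W_i).
\]
These quantities are finite. We work on $[0,t_j]$, where $m(\mu)e_\mu\ls E_j$ and $m(\mu)\|w_\mu\|_{L^2\cap L^\infty}\ls W_j$. Cauchy-Schwarz on each subinterval and \eqref{times} give
\begin{equation}\label{volt}
m(\mu)\big(\|\beta e_\mu\|_{L^2(\cB)}+\|\beta\gamma_\mu\|_{L^1}\big)\ls\Sigma_j,\qquad m(\mu)\|\gamma_\mu\|_{L^2}\ls\Sigma_j+W_j .
\end{equation}

\subsection{Weighted estimates for $u$}

\begin{lemma}\label{l:W}
We have $W_j\ls\Sigma_j$.
\end{lemma}
\begin{proof}
For $\mu\ge2$ write $U_\mu=e^{it|D|}U_\mu(0)-i\sum_\nu|D|^{-1}K_\mu(uV_\nu)$. We use repeatedly that $\|\rho Y\|_{\cX}\ls\eps_1\|Y\|_{L^\infty L^2}$. This disposes of the free term.

\emph{The range $\nu\le\mu/64$.} Here $u$ may be replaced by $\Re\sum_{\lambda\sim\mu}U_\lambda$. The interaction of $U_\lambda^\iota$ with $\Psi_\nu^{\iota_1}$ has the phase $\Phi=\iota|\eta|+\iota_1\la\xi\ra-|\eta+\xi|$. For $\iota=-$ we have $|\Phi|\sim\mu$. For $\iota=+$, with $\omega=\eta/|\eta|$,
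\[
\frac1\Phi=\frac{|\eta|+\iota_1\la\xi\ra+|\eta+\xi|}{1+2\iota_1|\eta|\,d(\omega,\iota_1\xi)},\qquad 2|\eta|d\ge\frac{|\eta|}{\la\xi\ra}\ge2 .
\]
By \eqref{d}, the symbol $b$ obtained by dividing that of the source by $\Phi$ is bounded with all derivatives. Integrate by parts in time. By Lemma~\ref{l:bil}(b) and \eqref{f3}, the boundary terms $B[b](U_\lambda^\iota,\Psi_\nu^{\iota_1})$ sum to $O(w_\mu)$ in $L^2$. The new sources are $B[b](\cN_\lambda^\iota,\Psi_\nu^{\iota_1})$ and $B[b](U_\lambda^\iota,P_\nu(uv))$. By Lemma~\ref{l:fixed} they sum to $O(\beta\gamma_\mu)$ in $L^2$. By \eqref{volt}, this range contributes $O(\Sigma_j)$ to $W_j$.

\emph{The range $\nu>\mu/64$.} Let $f_0=\sum_{\lambda\le\Lambda^{-32}}\dot P_\lambda u^\flat$. Let $\zeta(t)$ be a fixed cutoff that vanishes near $0$ and equals $1$ for $t\ge1$, and put $g=\zeta(f-f_0)$. Then $\|g,f_0\|_\infty\ls\beta$ and $\|g\|_{\cH}\ls\eps$. The latter bound uses \eqref{w1} and the energy identity for $f_0$. The term containing $\zeta'$ is handled by the trace inequality, since $\|f,f_0\|_{H^1}\ls\eps$ for $t\le1$.

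Since $u=f(1-u)$, $(1-u)V_\nu=\Box V_\nu+G_\nu$ and $\Box f_0=0$, we have
\begin{equation}\label{five}
uV_\nu=F+(1-\zeta)(f-f_0)(1-u)V_\nu+f_0G_\nu+\Box(f_0V_\nu)+2Q(f_0,V_\nu),
\end{equation}
where $F=g(1-u)V_\nu=g\,\Box V_\nu+gG_\nu$.

On $\cB$ we have $\|F\|_2\ls\beta e_\nu$. On $\cB^c$ write $f-f_0=(u^\flat-f_0)+u'+uf$. Then \eqref{f4} gives $\|F\|_2\ls\Lambda^{32}\nu^{-3}\beta^{5/4}$. Also $\|V_\nu,\del V_\nu\|_2\ls\nu e_\nu+w_\nu$, by \eqref{f1}. By Lemma~\ref{l:cone} and \eqref{times}, the contribution of $F$ to $\|\rho U_\mu\|_{\cX}$ is at most a constant times
\begin{equation}\label{contr}
\eps_1\Big(\|\beta e_\nu\|_{L^2(\cB)}+\frac\nu\mu\|\beta\gamma_\nu\|_{L^1}+\frac\nu\mu\|e_\nu+w_\nu\|_{L^\infty}+\eps\Lambda^{-8}\nu^{-2}\Big).
\end{equation}

The other terms in \eqref{five} obey the same bound. The second and third are estimated in $L^1L^2$. The fourth contributes $-P_\mu(1-i|D|^{-1}\del_t)(f_0V_\nu)$, minus the free evolution of its initial value, and both are estimated in $L^\infty L^2$. For the fifth we use $[\del V_\nu]_0\ls\nu^{-2}\rho$, the bounded frequency of $f_0$, and Lemma~\ref{l:kato}:
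\[
\|\rho^{-1/2}Q(f_0,V_\nu)\|_{L^2L^2}\ls\nu^{-2}\|\rho^{1/2}\del f_0\|_{L^2L^2}\ls\eps\Lambda^{-8}\nu^{-2}.
\]
A second use of that lemma bounds its contribution in $L^\infty L^2$. Finally, multiply \eqref{contr} by $m(\mu)\ls(\mu/\nu)^{3/2}m(\nu)$, use \eqref{volt}, and sum in $\nu$.
\end{proof}

\subsection{Energy estimates for $v$}

\begin{lemma}\label{l:E}
For each $\mu\ge1$ there is a function $\mathcal E_\mu(t)$ such that
\[
\big|\mathcal E_\mu-\tfrac12\|\Psi_\mu\|_2^2\big|\ls\eps e_\mu^2+w_\mu e_\mu,\qquad\Big|\frac d{dt}\mathcal E_\mu\Big|\ls\beta\gamma_\mu e_\mu+\gamma_\mu^2 .
\]
\end{lemma}
\begin{proof}
We have $\frac d{dt}\frac12\|\Psi_\mu\|_2^2=\int uv\,P_\mu^2\del_tv$. Insert \eqref{split}. The term containing $\sigma$ is acceptable by \eqref{f2}. Write $I_b(g,h,k)=\int B[b](g,h)\,k\,dx$, with frequencies $\eta+\xi_1+\xi_2=0$. For $Y=U^\flat$ and for each $Y=U_\lambda$, subtract from the energy the correction
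\[
\Re\sum_{\iota_1,\iota_2=\pm}I_b(Y,\Psi^{\iota_1},\Psi^{\iota_2}),\qquad
b=\frac{\iota_2\varphi_\mu^2(\xi_2)}{4\la\xi_1\ra\Phi},\qquad\Phi=|\eta|+\iota_1\la\xi_1\ra+\iota_2\la\xi_2\ra .
\]
This cancels the cubic terms. In the remaining terms, either $U_\lambda$ is replaced by $\cN_\lambda$, or one factor $\Psi^\iota$ is replaced by $-i\iota uv$. Note that
\begin{equation}\label{Phi}
\frac1\Phi=\frac{|\eta|+\iota_1\la\xi_1\ra-\iota_2\la\xi_2\ra}{2\iota_1|\eta|\,d(\omega,\iota_1\xi_1)}.
\end{equation}

\emph{Case 1: $Y=U_\lambda$ with $\lambda>\max(1,\mu/64)$.} By \eqref{d} and \eqref{Phi}, $b$ is bounded with all derivatives. Apply Lemma~\ref{l:bil}(b) and Lemma~\ref{l:fixed}, and sum in $\lambda$. The correction is $O(w_\mu e_\mu)$. The three remainders are $O(\beta\gamma_\mu e_\mu)$, $O(\beta w_\mu e_\mu)$ and $O(w_\mu(\beta e_\mu+w_\mu))$.

\emph{Case 2: $Y=U_\lambda$ with $\lambda\le\max(1,\mu/64)$.} Now $\la\xi_1\ra\sim\la\xi_2\ra\sim\mu$. We symmetrise in the last two arguments, which replaces $b$ by
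\[
b=\frac{\iota_1\la\xi_1\ra\varphi_\mu^2(\xi_1)+\iota_2\la\xi_2\ra\varphi_\mu^2(\xi_2)}{8\la\xi_1\ra\la\xi_2\ra\Phi}.
\]
If $\iota_1=-\iota_2$, this numerator vanishes at $\eta=0$. If $\iota_1=\iota_2$, the numerator in \eqref{Phi} does. In either case
\begin{equation}\label{sym}
b=\frac{c(|\eta|/\mu,\omega,\xi_1/\mu)}{\mu\,d(\omega,\iota_1\xi_1)},
\end{equation}
with $c$ bounded with all derivatives, uniformly in $\mu$. Since $\sum\|\widehat{U_\lambda}\|_1\ls\eps$ by \eqref{w2}, the correction is $O(\eps e_\mu^2)$.

Let $g$ have frequency $\sim\lambda$. We use Lemmas~\ref{l:ang} and \ref{l:bil}(a), together with $\|\Pi_k\Psi\|_6\ls\la k\ra^{-3}\beta$, and find
\begin{equation}\label{LH}
|I_b(g,\Psi^{\iota_1},k)|\ls\la\lambda\ra^{3/2}\min\big(\|g\|_\infty e_\mu,\ \|g\|_3\,\mu^{-3/2}\beta\big)\sum_{\nu\sim\mu}\|P_\nu k\|_2 .
\end{equation}
By symmetry, $uv$ can always be placed in the last argument. Use the first entry of the minimum on $\cB$ and the second on $\cB^c$. By Lemma~\ref{l:fixed}, the remainders sum to $O(\beta\gamma_\mu e_\mu+\gamma_\mu(\beta e_\mu+w_\mu))$.

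\emph{Case 3: $Y=U^\flat$.} The symbol is again \eqref{sym}, and the correction is $O(\eps e_\mu^2)$. By \eqref{maj}, the first bound in \eqref{LH} holds with $\beta$ in place of $\la\lambda\ra^{3/2}\|g\|_\infty$. So the remainders containing $u'v$ are $O(\beta e_\mu\gamma_\mu)$. We are left with
\[
\mathcal Q=\Re\sum_{\iota_1,\iota_2}\big(-i\iota_1I_b(U^\flat,u^\flat v,\Psi^{\iota_2})-i\iota_2I_b(U^\flat,\Psi^{\iota_1},u^\flat v)\big).
\]
This is a sum of quadrilinear forms in $(U^\flat,u^\flat,\Psi^\pm,\Psi^\pm)$. Let $\eta,\eta',\xi$ be the first three frequencies. The symbols are supported where $\la\xi\ra\sim\mu$, and are bounded with all derivatives in $(|\eta|,\eta',\xi)$, uniformly in $\omega$.

Call such a form \emph{negligible} if its symbol vanishes at $|\eta|=0$, $\eta'=0$. Taylor's formula then puts $|D|$ on $U^\flat$ or $\nabla$ on $u^\flat$. Expand in a Fourier series in $\eta'$, and use Lemma~\ref{l:bil}(a) and \eqref{maj}. This bounds the form by $C\beta^2e_\mu^2$. The differentiated wave, with its multiplier, is $O(\eps)$ in $L^2$ and hence $O(\beta^{1/3})$ in $L^3$. Pairing it with the $L^6$ norm of one factor $\Psi^\pm$, we also get the bound $C\mu^{-3/2}\beta^{7/3}e_\mu$. Thus negligible forms are $O(\beta\gamma_\mu e_\mu)$.

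Let $b^0$ be the value of \eqref{sym} at $|\eta|=0$, and put $A_{\iota_1\iota_2}=B[b^0](U^\flat,\cdot)$. Since $\Psi^\iota=\la D\ra v-i\iota\del_tv$, we have, modulo negligible forms,
\[
\mathcal Q=\Re\sum_{\iota_1,\iota_2}\Big(-i(\iota_1+\iota_2)\int u^\flat v\,A_{\iota_1\iota_2}\la D\ra v-\iota_1\iota_2\frac d{dt}\int u^\flat v\,A_{\iota_1\iota_2}v\Big).
\]
The first terms cancel, because $b^0=\varphi_\mu^2(\xi)/(8\la\xi\ra^2)$ for both $(+,+)$ and $(-,-)$. The rest is the derivative of a quantity of size $O(\eps^2e_\mu^2)$, which we absorb into $\mathcal E_\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:top}]
Lemmas~\ref{l:W} and \ref{l:E}, with \eqref{volt}, give $E_j^2\ls\eps E_j^2+\Sigma_jE_j+\Sigma_j^2$. Thus $E_j+W_j\ls\Sigma_j$, and so $\Sigma_j\le\Sigma_{j-1}+C\eps_1\Sigma_j$. After $O(\log\Lambda)$ steps we obtain $E_j+W_j\ls\eps\Lambda^{C\eps_1}$, with a new constant $C$. Take $\Lambda=\max(\mu,2)$, so that $m(\mu)=\mu^8$.
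\end{proof}

\section{Refined estimates for the Klein-Gordon component}\label{s:kg}

\begin{proposition}[Refined spacetime estimates for $v$]\label{p:kg}
For $k=51/10$ we have $\|\Psi\|_{\cS^k}\ls\eps$. Consequently $\|\nabla^{\le3}\Psi\|_{\cS}\ls\eps$.
\end{proposition}
\begin{proof}
The second claim follows from the first, since there are $O(\mu^2)$ balls $\kappa$ for each $\mu$ and $k>5$. The norm $\|\Psi\|_{\cS^k}$ is finite because $\Psi\in C([0,T];H^8)$.

\emph{Step 1: an identity.} For $p\in2\kappa$ define
\[
\theta=-\Im\frac{U}{2|D|d},\qquad\theta_1=-\Re\frac U{2d},\qquad\cM_0=-\Im\frac{\cN}{2|D|d},\qquad\cM_1=-\Re\frac{\cN}{2d}.
\]
Then $\del_t\theta=\theta_1+\cM_0$, $\del_t\theta_1=\Delta\theta+\cM_1$ and $2(\la p\ra\theta_1-p\cdot\nabla\theta)=-\Re U$. Let $y=e^{i\Theta}(1+i\theta)$ and $y_1=\del_ty-ie^{i\Theta}\cM_0$. By \eqref{eik} and \eqref{split},
\begin{gather*}
\del_ty_1-\Delta y+(1-u)y=e^{i\Theta}\big(\mathcal R-Q(\phi,\phi)\big),\\
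\mathcal R=-\sigma-i\theta\big(Q(\phi,\phi)+u'\big)-2Q_*-\del_t\Theta\,\cM_0+i\cM_1,\qquad Q_*=\del_t\phi\,\theta_1-\nabla\phi\cdot\nabla\theta .
\end{gather*}
Differentiate $-i\int(\bar y\,\del_tv-\bar y_1v)\,dx$ in time and use the equation for $v$. This is legitimate after integration against a smooth bump in $p$, which makes the test functions decay rapidly in $x$. We obtain
\begin{equation}\label{id}
\cT(t,t)H=\cT(t,0)H-i\cK\big(Q(\phi,\phi)v\big)+\cK G,
\end{equation}
where $H=(1-i\theta)(\del_t\Theta\,v-i\del_tv)+\theta_1v$ and $G=i\bar{\mathcal R}v-\cM_0\del_tv$.

By \eqref{d}, $\|d^{-1}U_\lambda\|_\infty\ls\lambda^{3/2}\|U_\lambda\|_2$. By \eqref{w2}, the parts of $\theta,\theta_1$ with $\lambda\le1$ are therefore $O(\eps)$, with all derivatives in $(x,p')$. So is $\del_t\phi$. Denote the parts with $\lambda\ge2$ by $\theta^{\rm hi},\theta_1^{\rm hi}$. Then
\[
H=\la p\ra v-i\del_tv+\eps(\mu A_1v+A_2\del_tv)+J,\qquad J=-i\theta^{\rm hi}(\del_t\Theta\,v-i\del_tv)+\theta_1^{\rm hi}v,
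\]
with $A_1,A_2$ as in Proposition~\ref{p:par}(c). Since $\|v\|_{\cS^{k+1}}+\|\del_tv\|_{\cS^k}\ls\|\Psi\|_{\cS^k}$, that proposition and \eqref{id} give
\begin{equation}\label{last}
\|\chi_\kappa(D)\Psi\|_{\cS}\ls\eps\mu^{-k}\|\Psi\|_{\cS^k}+\mu\big(\|H(0)\|_{L^2,\kappa}+\|J\|_{L^2L^2,\kappa}+\|G\|_{\cY,\kappa}\big).
\end{equation}
Write $\lessapprox$ for an inequality up to a factor $C_\delta\mu^\delta$, where $\delta>0$ is as small as we wish when $\eps$ is small. As $k<31/6$, it suffices to show that the last bracket is $\lessapprox\eps\mu^{-37/6}$.

\emph{Step 2: the coefficients.} The components of $n'$ are bounded linear combinations of $d(\omega,p_i)$ for four fixed points $p_i\in\kappa$. Hence Lemma~\ref{l:ang} applies to $1/(\mu d)$, to $n'/d$, and to their derivatives in $p'$. We suppress these derivatives from now on. By Lorentz invariance, $Q_*$ is a sum of products of components of $\del_{X'}\phi$ and of $\Re((n'/d)U)$. By \eqref{Gam} and the level set argument used for \eqref{times}, $\Gamma_1$ is $O(\eps)$ in $L^qL^\infty$ for $q>2$. By \eqref{w2}, $\theta$ is $O(\eps\mu)$ in these spaces. We claim that
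\begin{equation}\label{coef}
\|\mathcal R\|_{L^1L^\infty+L^2L^{3,\infty}}+\mu\|\cM_0\|_{L^2L^{3,\infty}}\ls\mu^2 .
\end{equation}

The term $\theta Q(\phi,\phi)$ is a product of three factors in $L^3L^\infty$. The terms $\theta u'$ and $Q_*$ lie in $L^3L^\infty\cdot L^6L^3$. The functions $fV$ and $uV$ lie in $L^\infty L^6\cdot L^2L^6$, which handles $\sigma$ and the parts of $\cM_0,\cM_1$ with $\lambda\ge2$. For the parts with $\lambda\le1$, \eqref{cubic} and \eqref{w1} give
\[
\|V\del f\|_{L^2L^{3/2}}+\|\cC\|_{L^2L^1}\ls1 .
\]
For $j=1,2$, the kernel of $|D|^{-j}d^{-1}\dot P_\lambda$ is $O(\mu\lambda^{-j})$ in $L^1$ and $O(\mu\lambda^{3-j})$ in $L^\infty$, with or without a Riesz transform. Its sum over $\lambda\le1$ is thus $O(\mu)$ in $L^{3/(3-j),\infty}$. Young's inequality now bounds $\cM_0$, and Bernstein's inequality bounds $\cM_1$. This proves \eqref{coef}.

It follows that $\|G\|_{\cY}\ls\eps\mu^3$. Also $\|J\|_{L^2L^2}\ls\eps\mu^2$, by H\"older's inequality in $L^6L^3\cdot L^3L^6$. The hypothesis on the data gives $\|H(0)\|_{L^2,\kappa}\ls\eps\mu^{-7}$. It remains to bound $P_{\ge c\mu}G$ and $P_{\ge c\mu}J$ for large $\mu$.

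\emph{Step 3: the high-frequency factor.} Split $v$, $U$ and $\cN$ at frequency $c\mu/100$, and mark the two parts by $<$ and $>$. Since $\del\phi$ and $\sigma$ have bounded frequency, every term that contributes has a factor marked $>$.

\emph{Terms containing $v^>$.} By Proposition~\ref{p:top}, $\|\mu v^>,\del_tv^>\|_{L^\infty L^2}\lessapprox\eps\mu^{-8}$. By \eqref{coef}, the contribution to $\|G\|_{\cY}$ is
\[
\lessapprox\mu^{5/6}\cdot\mu\cdot\eps\mu^{-8}=\eps\mu^{-37/6}.
\]
The contribution to $J$ is $\lessapprox\eps\mu^{-7}$ in $L^qL^2$ for every $q>2$. It is $O(\eps\mu^2)$ in $L^6L^3\cdot L^2L^6\subset L^{3/2}L^2$. Interpolating with $q$ close to $2$, we find that it is $\lessapprox\eps\mu^{-7}$ in $L^2L^2$.

\emph{Terms containing $v^<$ and $U^>$.} We have $|v^<|+|\del_tv^<|\ls\rho$. For $\lambda\gtrsim\mu$, Lemma~\ref{l:ang} also bounds our multipliers in the weighted norm $\|\rho\,\cdot\|_2$. Hence Proposition~\ref{p:top} shows that
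\[
\rho\,U^>,\qquad\rho\,\theta^>,\qquad\mu^{-1}\rho\,\theta_1^>,\qquad\rho\,(n'/d)U^>
\]
are all $\lessapprox\eps\mu^{-8}$ in $L^2L^2$. The contribution to $J$ is therefore $\lessapprox\eps\mu^{-7}$. By \eqref{w2} these functions are $O(\eps\mu)$ in $L^{3/2}L^2$, so they are $\lessapprox\eps\mu^{-8}$ in $L^{q'}L^2$ for $q>2$ close to $2$. In $G$ they are multiplied by $Q(\phi,\phi)+u'$, by $\theta^<$ or by $\del_{X'}\phi$, each of which is $O(\mu)$ in $L^qL^\infty$. The contribution to $G$ is $\lessapprox\eps\mu^{-7}$ in $L^1L^2$.

\emph{Terms containing $v^<$ and $\cN^>$.} Split the product $uV$ as in Lemma~\ref{l:fixed}, and use $u\in L^4L^\infty$ and Proposition~\ref{p:top}. This gives $\sum_{\lambda\gtrsim\mu}\|\cN_\lambda\|_{L^4L^2}\lessapprox\eps\mu^{-9}$, and hence $\|\mu\cM_0^>,\cM_1^>\|_{L^4L^2}\lessapprox\eps\mu^{-8}$. Since $\rho\in L^4L^3$, the contribution to $\|G\|_{\cY}$ is $\lessapprox\eps\mu^{5/6-8}$.

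Thus \eqref{last} yields $\|\Psi\|_{\cS^k}\ls\eps\|\Psi\|_{\cS^k}+\eps$, and the proposition follows.
\end{proof}

\section{Proof of the stability result and further remarks}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{main}]
Time reversal only changes the sign of $a^0$, so we consider $t\ge0$. By the standard semilinear theory there is a unique local solution, and it continues in $H^{N+1}\times H^N$ as long as $u$, $v$ and $\del v$ stay bounded. It is therefore enough to treat $N=8$.

The left-hand sides of \eqref{boot} are continuous in $T$, and are $O(\eps)$ for small $T$. Whenever \eqref{boot} holds, Propositions~\ref{p:wave}, \ref{p:top} and \ref{p:kg} bound them by $C\eps$, with $C$ independent of $C_1$. Choose $C_1$ large and then $\eps_0$ small. The bounds \eqref{boot} then hold throughout the interval of existence, so the solution is global. The same propositions contain the stated estimates.

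The functions $\|u(t)\|_\infty$ and $\|v(t),\del v(t)\|_\infty$ are Lipschitz and belong to $L^4(0,\infty)$, so they tend to zero. Hence $\|\del(hV)(t)\|_2\to0$ for $h=P_1f$. By \eqref{source} and Lemma~\ref{l:kato}, the integral $\int_0^te^{-is|D|}\Box\tilde u\,ds$ converges in $L^2$ as $t\to\infty$. Thus $\tilde u=u+hV$ scatters in the energy norm, and so does $u$.
\end{proof}

\paragraph{Concluding remarks.}
The rates $t^{-1}$ and $t^{-3/2}$ of \cite{DW,Zh} depend on localisation, and no rate can replace them in Theorem~\ref{main}. Indeed, $(u,0)$ solves \eqref{model} for every free wave $u$, and $(0,v)$ does for every free Klein-Gordon field $v$. By the uniform boundedness principle, a rate valid for all data would hold uniformly on bounded sets of data. Time translates of one free solution of unit frequency rule this out.

We do not claim that $v$ scatters linearly, that the top Sobolev norms stay bounded, or that $N=8$ is optimal. Nor do we treat the additional nonlinearities considered in \cite{DW,Do,Zh}. It would be interesting to know which of them allow data without localisation.

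\end{document}
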